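\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\hU}{\widehat U}
\begin{document}

\begin{center}
{\Large\bf The $R^\ast$ operation on the mass shell}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the $R^\ast$ operation from Euclidean Green's functions to graphs
with massive external particles on their mass shell. In a region below
thresholds, and hence in its analytic continuations, we prove that it removes
all ultraviolet and soft poles graph by graph, for any number of loops, any
numerators and any degree of divergence.
\end{abstract}

Infrared divergences (IRD) are met in two settings. In Euclidean Green's
functions they appear when external momenta are nullified or when a coupling is
superrenormalizable. In the $S$ matrix they appear at generic momenta, because a
particle on its mass shell can exchange arbitrarily soft quanta. For the first
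kind there is a complete subtraction theory. The $R^\ast$ operation~\cite{CT}
removes them, together with the ultraviolet divergences (UVD), by pole counter
terms which depend only on the divergent part of the graph. Larin and van
Nieuwenhuizen~\cite{LvN} explain this operation and set the second kind aside as
unrelated. We shall show that if the particles on the mass shell are massive, a
single operation removes both kinds.

The Euclidean theory covers exceptional momenta and Taylor expanded
integrands~\cite{Chet} as well as general numerators~\cite{HR}, and it has a
Hopf algebraic form~\cite{BBH}. None of these works treats propagators which go
on shell at nonzero momentum. On the mass shell much is known about sums of
graphs. Soft divergences exponentiate in QED~\cite{YFS}, and in QCD they are
governed by the UVD of Wilson lines~\cite{KR}; all-order arguments for the
matching to heavy quark effective theory are given in~\cite{HQET}. There are
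also subtractions of integrands, designed for the electron magnetic
moment~\cite{g2} or for wide-angle scattering with collinear
divergences~\cite{Ma}, or built from the Newton polytope of a given
integral~\cite{trop}. Closest to us is~\cite{FGH}, where the Schwinger integrand
of a broad class of QED-type graphs is shown to factorize in soft limits, and
ladder graphs are exponentiated. To our knowledge there has been no on-shell
counterpart of the $R^\ast$ theorem itself. Such a theorem must apply to each
single graph, allow power divergences and arbitrary nesting of IRD and UVD, and
use only minimal local counter terms. This is what we prove.

We use a Euclidean metric, so that an on-shell momentum is a complex vector with
$p^2=-m^2$. A graph $G$, not necessarily connected, has lines $e$ with momenta
$q_e$, masses $m_e\ge0$ and denominators $(q_e^2+m_e^2)^{\nu_e}$, where the
$\nu_e$ are positive integers. Its numerator $N$ is a product of polynomial
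factors for lines and vertices, which may carry open indices and depend on
further external vectors. At the vertex $v$ a momentum $p_v+\ell_v$ enters. The
$p_v$ are fixed and have real scalar products. The $\ell_v$ are expansion
variables: every integrand is expanded in them, and all statements hold order by
order. Both sum to zero in each component of $G$. We put $D=d-2\e$ with $d$ a
positive integer, set $\mu=1$, and use the measure
$e^{\gamma_E\e}d^Dk/\pi^{D/2}$ for each loop. The unrenormalized graph is
\begin{equation}\label{A}
A(G)=\prod_e\int_0^\infty\frac{d\alpha_e\,\alpha_e^{\nu_e-1}}{\Gamma(\nu_e)}
\int[dk]\;N\,\exp\Big(-\sum_e\alpha_e(q_e^2+m_e^2)\Big).
\end{equation}
Apart from normalization, each Taylor coefficient of the Gaussian integral is
$U^{-D/2}e^{-F/U}$ times a polynomial in $\alpha$, $1/U$ and $D$. Its
coefficients are tensors built from $\delta_{\mu\nu}$ and the external vectors.
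Identities between such expressions may therefore be checked at large integer
$D$. The $\alpha$ integrals are defined by analytic continuation, as made precise
below.

By a tree we mean a maximal set of lines without loops, and by a 2-tree a tree
with one line removed. The cut of a 2-tree $T$ consists of the lines which
complete it to a tree, and $p_T$ is the total momentum through the cut at
$\ell=0$. With $\alpha^T=\prod_{e\notin T}\alpha_e$, the usual graph polynomials
are $U=\sum_\tau\alpha^\tau$, summed over trees, and
$F=\sum_Tp_T^2\alpha^T+U\sum_em_e^2\alpha_e$. Separating the trees which contain
$e$ from those which do not, we get
\begin{equation}\label{F}
F=\sum_em_e^2\alpha_e^2\,\partial_eU+\sum_T\sigma_T\,\alpha^T,\qquad
\sigma_T=p_T^2+\sum_{e\in{\rm cut}}m_e^2 .
\end{equation}
We call $G$, with its momenta, {\it regular} if the following two conditions
hold.

\noindent(R1) A cut without massive lines has $p_T=0$ or $\sigma_T>0$. A cut with
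exactly one massive line has $\sigma_T\ge0$.

\noindent(R2) For some $c>0$ and all positive $\alpha$ one has $F\ge cF_+$, where
\begin{equation}\label{Fplus}
F_+=\sum_{e\ {\rm massive}}\alpha_e^2\,\partial_eU+\sum_{\sigma_T>0}\alpha^T .
\end{equation}
The first condition excludes collinear divergences but allows massive lines to
go on shell. The second keeps us below thresholds. The opposite bound
$F\le CF_+$ is obvious. If a cut contains two massive lines $e$ and $f$, then
\begin{equation}\label{mean}
(\alpha^T)^2=(\alpha_e\,\alpha^{T+f})\,(\alpha_f\,\alpha^{T+e}),
\end{equation}
and both factors occur in the first sum in (\ref{F}). Hence (R2) follows from
(R1) if all such cuts have $\sigma_T>-\delta$, where $\delta>0$ depends on the
graph and its masses.

Call a path of lines of mass $m$ which joins two external legs with $p^2=-m^2$
an open line; an electron or heavy quark line is an example. Connected graphs
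are regular in the following cases, whatever their other lines may be.

\noindent(i) The momenta are real Euclidean, exceptional or not.

\noindent(ii) There is one open line and one further leg, attached anywhere,
whose momentum $Q$ is zero or has $Q^2>0$. Indeed, a cut which separates the ends
of the open line contains a line of mass $m$ and has $p_T^2=-m^2$, and all other
cuts have $p_T=0$ or $\pm Q$. This covers all graphs for massive form factors.
Through the expansion in $\ell$ it also covers magnetic moments and on-shell
renormalization constants.

\noindent(iii) There are several open lines, with no line in common, and any
number of off-shell legs, and the invariants lie in a certain nonempty open
region. (We impose no Gram constraints on the invariants.) To find this region,
assign to the open lines and the off-shell legs real vectors $Q_i$ of length
$\kappa$ which form a regular simplex centered at the origin. Let the momenta
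$Q_i/2\pm\bar p_i$ enter at the ends of the $i$th open line. Here the $\bar p_i$
are orthogonal to each other and to all $Q_j$, and
$\bar p_i^{\,2}=-m_i^2-\kappa^2/4$. Suppose that a cut separates the ends of $n$
open lines, and that the remaining $Q_j$ sum to $Q'$ on one side and $Q''$ on the
other. The cut contains at least $n$ massive lines, and
\begin{equation}
\sigma_T\ge\tfrac14(Q'-Q'')^2-\tfrac14n\kappa^2 .
\end{equation}
For $n=0$ the bound is $Q'^2$, which is positive unless one side has no legs. For
$n=1$ it is $-Q'\cdot Q''$, which is positive unless one side has just one
on-shell leg. For $n\ge2$ it exceeds $-\delta$ if $\kappa$ is small. These
conditions survive small changes of the invariants on the mass shell. Graphs for
M\o ller or heavy quark scattering are of this type.

We now describe where the IRD sit. We call a graph $g$ {\it soft} if its massive
lines contain no loop, and if the $p_v$ can be routed through it with momenta
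$P_e$ such that
\begin{equation}\label{soft}
P_e=0\quad\mbox{on massless lines},\qquad
P_e^2=-m_e^2\quad\mbox{on massive lines}.
\end{equation}
The routing is then unique. We write $q_e=P_e+k_e$, and $v_e=P_e/m_e$ for the
massive lines. A set $H$ of lines of $G$, taken together with all vertices, is
{\it hard} if the contracted graph $G/H$ is soft. The momenta $P_e$ and $k_e$ of
the other lines then count as additional external momenta $p$ and $\ell$ of $H$.
The graph $G$ itself is always hard.

If $G/h$ is soft, then $G$ is soft exactly when $h$ is. This is because the
routings combine and restrict, and a massive loop of $G$ would give one in $h$ or
in $G/h$. For $H\subset H'$ we therefore have
\begin{equation}\label{trans}
\begin{array}{c}
H'\mbox{ is hard in }G\mbox{ and }H\mbox{ is hard in }H'\\[2pt]
\Longleftrightarrow\quad
H\mbox{ is hard in }G\mbox{ and }H'/H\mbox{ is hard in }G/H .
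\end{array}
\end{equation}
Contractions and hard subgraphs of a regular graph are regular. Indeed,
contracting a line picks out the lowest power of $\alpha_e$ in $U$, and the same
power in $F$ and $F_+$. Deleting a massless line which lies on a loop picks out
the highest power. Both operations preserve (R1) and (R2). If $H$ is hard, choose
a tree of $G/H$ which contains all its massive lines, delete the other lines of
$G/H$, and contract the tree. What remains are the components of $H$ joined at
single vertices, with the same cuts and cut momenta as $H$.

When all $k_e$ are small, a massive denominator $k_e^2+2m_ev_e\cdot k_e$ is of
first order. For a soft graph with $L$ loops and a monomial $N$ in the $k_e$, the
degree of infrared convergence is thus
\begin{equation}\label{omega}
\omega(g,N)=dL+\deg N-2\sum_{\rm massless}\nu_e-\sum_{\rm massive}\nu_e .
\end{equation}
Consider rules $\phi$ which assign a power series $\phi(g,N)$ in $\ell$ to each
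regular soft graph and each monomial $N$ with all indices open. We extend them
linearly, treating tensors and $\ell$ as constants. They are to respect momentum
conservation at the vertices and to equal 1 on graphs without lines. We call
$\phi$ {\it local} if its term of order $j$ in $\ell$ vanishes for $j<\omega$,
and otherwise has the form
\begin{equation}\label{local}
\prod_{\rm massive}m_e^{-\nu_e}\times
\big(\mbox{homogeneous polynomial of degree $j-\omega$ in the }1/m_e\big),
\end{equation}
with coefficients which depend only on $\ell$, $\e$ and the velocities $v_e$. In
particular a local rule contains no logarithms of masses, and at $\ell=0$ it
vanishes on graphs which converge by power counting.

Let $X$ be a power series in $\ell$ and in the $k_e$ of $G/H$. We write
$X*\phi(G/H)$ for the result of multiplying $X$ by the numerators of the lines of
$G/H$ and applying $\phi$. If $\phi$ is local, a term of total degree $n$ in $X$
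contributes only from order $n+\omega(G/H,1)$ on, so all sums are finite.

For the UVD we take over the standard theorem on minimal subtraction~\cite{UV}.
There are counter terms $Z(\gamma)$, one for each union $\gamma$ of disjoint
one-particle irreducible subgraphs, with $Z(\emptyset)=1$. They are polynomials
in $1/\e$, in the momenta entering $\gamma$, and in the squared masses in its
denominators. The sum
\begin{equation}\label{RUV}
R_{UV}G=\sum_\gamma Z(\gamma)*A(G/\gamma),
\end{equation}
in which $Z(\gamma)$ is inserted as a vertex factor, is finite at $\e=0$ if all
masses are positive and the momenta are real Euclidean. We use the same
polynomials $Z(\gamma)$ for all masses and momenta. Our result is the following
theorem.

\medskip\noindent{\bf There is exactly one local rule $\Delta$, consisting of
pure poles in $\e$ on graphs with at least one line, such that}
\begin{equation}\label{Rstar}
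R^\ast G=\sum_{H\ {\rm hard}}(R_{UV}H)*\Delta(G/H)
\end{equation}
{\bf is finite at $\e=0$ for every regular graph $G$.}\medskip

Uniqueness is immediate. In a soft graph the empty set is hard, so
\begin{equation}\label{rec}
\Delta(g,N)=-K\sum_{h\neq\emptyset\ {\rm hard}}(R_{UV}h)*\Delta(g/h),
\end{equation}
where $K$ takes the pole part of the coefficient of each tensor. What has to be
proved is that this recursion yields local counter terms, and that they work in
all other graphs. For real Euclidean momenta a soft graph has no massive lines.
Then at $\ell=0$ only monomials with $\omega(g,N)=0$ contribute, and $\Delta$
reduces to the derivatives of delta functions used in~\cite{LvN}.

Before the proof we give three examples in $d=4$. The first is the triangle with
denominators $k^2$, $k^2+2P_1\cdot k$ and $k^2+2P_2\cdot k$, where
$v_1\cdot v_2=-\cosh\varphi$. It has $\omega=0$, and Feynman parameters give
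\begin{equation}\label{tri}
\begin{gathered}
A=-\frac{e^{\gamma_E\e}\Gamma(1+\e)}{2\e}\int_0^1dy\,
\big[-(yP_1+(1-y)P_2)^2\big]^{-1-\e},\\
\Delta=\frac1{2\e\,m_1m_2}\,\frac{\varphi}{\sinh\varphi}.
\end{gathered}
\end{equation}
For the other two we need, with $P^2=-m^2$,
\begin{equation}
J(a,b)=\int\frac{[dk]}{(k^2)^a(k^2+2P\cdot k)^b}
=e^{\gamma_E\e}\,\frac{\Gamma(a+b-\frac D2)\,\Gamma(D-2a-b)}
{\Gamma(b)\,\Gamma(D-a-b)}\;m^{D-2a-2b}.
\end{equation}
The graph $J(2,1)$ has a linear IRD, and (\ref{rec}) gives
$\Delta(g,1)=-1/(2\e m^2)$ and $\Delta(g,k_\mu)=-v_\mu/(2\e m)$. The first of
these comes from the recoil term $k^2$ in the massive denominator. A hard factor
$X(k)$ thus receives the counter term
\begin{equation}\label{lin}
-\frac1{2\e m^2}\Big(1+P\cdot\frac{\partial}{\partial k}\Big)X\Big|_{k=0}.
\end{equation}
As a test take a further line $X=1/(k^2+2P\cdot k+M^2)$. By partial fractions
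the resulting graph has the pole $1/(2\e m^2M^2)+1/(\e M^4)$, and (\ref{lin})
cancels it.

Finally, insert a massless bubble, equal to $(1/\e+2+\ldots)(k^2)^{-\e}$, into
the loop of $J(1,2)$. The bubble is hard and scaleless, so $R_{UV}$ leaves only
its counter term $-1/\e$. The sum in (\ref{rec}) consists of the graph, its UV
subtraction, and the product of $-1/\e$ with the $\Delta$ of (\ref{tri}) at
$\varphi=0$. Up to finite terms it is
\begin{equation}
\frac1{m^2}\Big[-\Big(\frac1{4\e^2}+\frac1{2\e}\Big)m^{-4\e}
+\frac{m^{-2\e}}{2\e^2}-\frac1{2\e^2}\Big].
\end{equation}
The terms $\e^{-1}\ln m$ cancel, as locality requires, and
$m^2\Delta=1/(4\e^2)+1/(2\e)$.

We turn to the proof. We shall cut off the Schwinger parameters at large values,
which leaves only UVD, and then extract the part of the renormalized graph which
scales with no power of the cutoff. In the Euclidean case the idea of deriving
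$R^\ast$ from an asymptotic expansion is found in~\cite{Chet}. On the mass shell
we must first establish that no scalings other than the expected ones contribute.

{\bf The first step is to define the integrals and locate their poles.} We use
geometric sector decomposition~\cite{sector} and its relation to expansion by
regions~\cite{regions}, and prove what we need. Fix a smooth function $\chi$ on
$[0,\infty)$ which equals 1 near 0 and vanishes beyond 1. For
$y\in(0,\infty)^n$ consider
\begin{equation}\label{f}
f=y^a\,U^{-b}\,e^{-F/U}\prod_j\chi(c_jy^{w_j}),\qquad cF_+\le F\le CF_+ .
\end{equation}
Here $U$, $F$, $F_+$ are Laurent polynomials, $U$ and $F_+$ have positive
coefficients ($F_+=0$ is permitted), the $c_j$ are positive, and the $w_j$ are
integer vectors. The weight of a monomial $y^w$ in the direction $x$ is
$w\cdot x$. Let $\hU(x)$ and $\widehat F_+(x)$ be the largest weights in $U$ and
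$F_+$. We call $x$ {\it allowed} if $\widehat F_+(x)\le\hU(x)$ and all
$w_j\cdot x\le0$. We call an allowed $x$ {\it loose} if there is a rational
vector $\xi$, not parallel to $x$, such that $x+t\xi$ is allowed and
$\hU(x+t\xi)$ is linear in $t$, for small $t$ of either sign. The other allowed
directions are {\it rigid}.

Divide the space of $x$ into a fan of simplicial cones with primitive integer
generators. Take it so fine that on each cone $\hU$ and $\widehat F_+$ are
linear, and $\widehat F_+-\hU$ and the $w_j\cdot x$ do not change sign. Any
finite set of rational directions can be included among the generators. The cone
with generators $x^i$ corresponds to the sector $y=\prod_it_i^{-x^i}$,
$0<t_i\le1$. There $U$ and a nonzero $F_+$ are monomials times polynomials which
are positive on the closed cube. So is $F$, with the same monomial as $F_+$,
because a Laurent polynomial which is bounded on the cube is a polynomial. In
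particular no weight in $F$ exceeds $\widehat F_+$. Hence $f$ is
$\prod_it_i^{\,b\hU(x^i)-a\cdot x^i}$ times a function which is smooth on the
closed cube, and which vanishes to all orders at $t_i=0$ unless $x^i$ is allowed.
The sector integral, with measure $\prod dy/y$, converges for an open set of $a$.
Taylor expansion continues it to all $a$ and $b$, with simple poles on the
hyperplanes
\begin{equation}\label{poles}
b\,\hU(x)-a\cdot x+r=0,\qquad r=0,1,2,\ldots,
\end{equation}
where $x$ is an allowed generator.

We define $\int f$ as the sum of the continued sector integrals. Subdividing a
cone does not change the sum, so it is independent of the fan. It is linear in
$f$, and it is the ordinary analytic continuation whenever the full integral
converges absolutely in an open set. It factorizes on products of functions of
different variables, as one sees from product cones. It vanishes if $f$ is
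homogeneous under a scaling of the $y$. In that case $f$ depends on one suitable
monomial variable only through a power $y_1^\kappa$, which contributes
$1/\kappa-1/\kappa$. This is the usual rule for scaleless integrals.

To find the residue on (\ref{poles}), choose monomial variables $\rho,z$ such
that scaling along $x$ sends $\rho$ to zero at fixed $z$, and expand
\begin{equation}\label{expand}
f\sim\sum_r\rho^{\,b\hU(x)-a\cdot x+r}f_r(z).
\end{equation}
In a sector with $x^1=x$, the $z$ and $\rho/t_1$ are monomials in the other
$t_i$. On the hyperplane the $r$th power of $\rho$ in (\ref{expand}) is zero, so
the residue of the $t_1$ integral is $f_r(z)$. The cones which contain $x$
project onto a complete fan for the variables $z$. The total residue is
therefore $\int f_r$.

The function $f_r$ is a finite sum of functions of type (\ref{f}). They are built
from the parts of $U$, $F$, $F_+$ of weight $\hU(x)$, and from the cutoffs with
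$w_j\cdot x=0$. Suppose $x$ is loose. Each monomial $y^w$ in these parts obeys
$w\cdot(x+t\xi)\le\hU(x+t\xi)$, with equality at $t=0$. As $t$ has either sign,
they all have the same $w\cdot\xi$. Likewise the remaining cutoffs have
$w_j\cdot\xi=0$. Each term of $f_r$ is then scaleless. We conclude that {\it only
rigid directions give poles}.

We apply this to (\ref{A}) with $\nu_e$ replaced by $\nu_e+\eta_e$. Then
$a_e-\eta_e$ is a positive integer and $b-D/2$ is an integer. We must check that
one can put $\eta=0$ for small $\e\ne0$, leaving at most a pole at $\e=0$. A
hyperplane (\ref{poles}) is no obstacle if $\hU(x)\neq0$, since it then involves
$\e$. Nor is it an obstacle if $\hU(x)=0$ and all $x_e\le0$, since then
$-a\cdot x>0$. The remaining directions are dealt with in the next step.

{\bf The second step is to find the rigid directions of a regular graph.} We
claim that $\widehat F_+(x)\le\hU(x)$ holds if and only if

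\noindent(a) every loop through a massive line $e$ with $x_e>0$ contains a
massless line $f$ with $x_f\ge2x_e$, and

\noindent(b) the set $H$ of lines with $x_e\le0$ is hard.

Consider the first sum in (\ref{Fplus}). If $e$ lies on no loop, then
$\partial_eU=0$. Otherwise regard the $\alpha$ as resistances. By Kirchhoff's
formula $U/\partial_eU$ is $\alpha_e$ plus the resistance of the rest of the
graph between the ends of $e$. Up to constant factors this resistance is the
minimum, over paths between the ends, of the largest $\alpha$ on the path. (The
best path gives the upper bound, and short-circuiting all lines with smaller
$\alpha$ gives the lower bound.) Let $r_e$ be the minimum, over loops through
$e$, of the largest $x$ on the loop. Then $\alpha_e^2\partial_eU$ has largest
weight $\hU+2x_e-r_e$, and the first sum requires $2x_e\le r_e$ for all massive
$e$. For $x_e\le0$ this is automatic. For $x_e>0$ it says that the largest $x_f$
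on any loop through $e$ is at least $2x_e$. The line $f$ must be massless, since
otherwise $2x_f\le r_f\le x_f$. So the first sum gives exactly (a).

Assume (a), and let $\tau$ be a tree whose monomial has weight $\hU$. It is a
minimum spanning tree for the lengths $x_e$; such trees are also the main tool
in the classification of regions in~\cite{Ma2}. A line outside $\tau$ has the
largest $x$ on the loop which it closes. Hence $\tau$ contains a tree of $H$, and
by (a) it contains all massive lines outside $H$. Thus $\tau-H$ is a tree of
$G/H$ which contains all massive lines of $G/H$. Route the momenta along it. For
$e$ in $\tau-H$ the 2-tree $T=\tau-e$ has weight $\hU+x_e>\hU$. Its cut contains
no line of $H$, and no massive line except possibly $e$. If
$\widehat F_+\le\hU$, then $\sigma_T\le0$, and (R1) gives (\ref{soft}) for $e$.
This proves (b).

Conversely, assume (a) and (b), and let $T$ be a 2-tree of weight above $\hU$.
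For each line $e$ of its cut the tree $T+e$ has weight at most $\hU$, so $x_e>0$.
The cut cannot contain two massive lines, by (\ref{mean}) and (a). It is thus a
cut of the soft graph $G/H$ with at most one massive line, and $\sigma_T=0$. So
$T$ does not occur in $F_+$, and the claim is proved.

For $A(G)$ it follows that an allowed $x$ with components of both signs is loose.
Indeed, rescaling its negative components affects neither (a) and (b) nor the
order of the $x_e$, and this order determines the minimum spanning trees. If an
allowed $x\ne0$ has no negative components and $\hU(x)=0$, then a line with
$x_e>0$ lies on no loop and obeys (\ref{soft}). In that case $U$ and $F$ do not
depend on $\alpha_e$, and $A(G)$ vanishes identically. In all cases $A(G)$
therefore exists at $\eta=0$.

Now insert into (\ref{A}) a factor $\chi(\lambda^2\alpha_e)$ for each massless
line and $\chi(\lambda m_e\alpha_e)$ for each massive line. Call the result
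$I(G,\lambda)$, and put
\begin{equation}\label{M}
M(G,s)=\int_0^\infty d\lambda\,\lambda^{s-1}\chi(\lambda)\,I(G,\lambda).
\end{equation}
This is a finite sum of integrals of type (\ref{f}) in the variables
$(\alpha,\lambda)$. An allowed direction has $x_\lambda\le0$. If $x_\lambda=0$,
then all $x_e\le0$, so the poles do not depend on $s$ and are no obstacle to
putting $\eta=0$. Otherwise normalize $x_\lambda=-1$. The cutoffs then impose the
bounds $x_e\le2$ on massless lines and $x_e\le1$ on massive lines.

Multiply by $1+t$ all $x_e$ which lie below their bound. For small $t$ this
preserves the bounds and (b). It also preserves each inequality $x_f\ge2x_e$ in
(a), because in the case of equality either both sides are at their bounds or
both are rescaled. The massive lines with $x_e>0$ stay in all minimum spanning
trees, and the order of the other $x_e$ does not change, so $\hU$ is linear in
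$t$. The direction is therefore loose unless every $x_e$ is zero or at its bound.
The only possible rigid directions with $x_\lambda=-1$ are thus
\begin{equation}\label{rays}
x_e=\left\{\begin{array}{ll}
0&\mbox{on the lines of a hard subgraph }H,\\
1&\mbox{on the massive lines of }G/H,\\
2&\mbox{on the massless lines of }G/H.
\end{array}\right.
\end{equation}
All of these are allowed, and we include them among the generators. They are the
soft scalings studied in~\cite{FGH}; we have shown that a regular graph has no
others.

{\bf The third step is to check that the cutoffs need no new UV counter terms.}
We claim that
\begin{equation}\label{IR}
I_R(G,\lambda)=\sum_\gamma Z(\gamma)*I(G/\gamma,\lambda)
\end{equation}
is finite at $\e=0$. Order the $\alpha_e$, and use as variables the largest of
them and the ratios of successive ones~\cite{Hepp}. Then $U$ is a monomial times
a positive polynomial, and $F/U$ is smooth for any momenta and masses. The
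continuation in $D$ and $\eta$ needs only finitely many partial integrations in
these variables. It follows that $I$ is entire in the external momenta. For
$F\ge0$ it grows at most like a power of $1/\lambda$. For real momenta and
squared masses with fixed positive real parts, $A$ grows at most polynomially in
their imaginary parts. These bounds are locally uniform in $\e$ and $\eta$ once
the pole denominators are cleared.

Each cutoff factor can be written for $\alpha\ge0$ as
$\int du\,\psi_e(u)e^{-(1+iu)\alpha}$ with $\psi_e$ rapidly decreasing. To see
this, extend it smoothly to a function of compact support on the real line,
multiply by $e^\alpha$, and take the Fourier transform. Since the cutoff equals 1
near $\alpha=0$, we have $\int du\,\psi_e(u)(1+iu)^n=\delta_{n0}$. Take real
momenta, replace $m_e^2$ by $m_e^2+1+iu_e$ in the denominators of $G$, and
average (\ref{RUV}) with the weights $\psi_e$. The graphs $A$ become $I$, while
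the polynomials $Z(\gamma)$ return to their values at $m_e^2$. So the average is
(\ref{IR}). The poles of (\ref{RUV}) cancel for these complex masses by
analyticity. Thus (\ref{IR}) is finite for real momenta, and being entire it is
finite for all momenta.

By the power bound, the same is true for large ${\rm Re}\,s$ of
\begin{equation}
M_R(G,s)=\sum_\gamma Z(\gamma)*M(G/\gamma,s).
\end{equation}
By (\ref{rays}), the poles of $M$ which depend on $s$ tend to integers as
$\e,\eta\to0$. The Laurent coefficients of $M_R$ in $\e$ are therefore analytic
for noninteger $s$. Those of the negative powers vanish for large ${\rm Re}\,s$,
hence everywhere. It follows that
\begin{equation}\label{E}
E(G)=\frac1{2\pi i}\oint_{|s|=1/2}ds\,M_R(G,s)
\quad\mbox{is finite at }\e=0 .
\end{equation}

{\bf The fourth step is to evaluate this contour integral by residues.} For small
generic $\e$ and $\eta$ the poles of $M(G,s)$ in $s$ are simple, and each belongs
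to one direction (\ref{rays}). We use (\ref{expand}) with $\rho=\lambda$. On the
lines of $G/H$ put $\alpha_e=\beta_e/\lambda^2$ if $e$ is massless and
$\alpha_e=\beta_e/(\lambda m_e)$ if it is massive. On $H$ keep $\alpha_e$ fixed;
there the cutoffs equal 1 to all orders in $\lambda$.

At integer $D$, do the Gaussian integral over the loop momenta of $H$ first. This
gives the $\alpha$ integrand of $A(H)$, an entire function of $\ell$ and of the
$k_e$ of $G/H$. Rescale these $k_e$, and also $\ell$, by $\lambda$. The exponent
of the lines of $G/H$ becomes $-W_\lambda$, where
\begin{equation}
W_\lambda=\sum_{\rm massless}\beta_ek_e^2
+\sum_{\rm massive}\beta_e\Big(2v_e\cdot k_e+\lambda\frac{k_e^2}{m_e}\Big).
\end{equation}
Since the massive lines of $G/H$ contain no loop, the first sum is positive
definite in the loop momenta of $G/H$. We may thus expand in $\lambda$ under the
Gaussian integral, and the resulting identity holds for all $D$. Each coefficient
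is a finite sum of products of a function of the $\alpha_e$ of $H$ and a function
of the $\beta_e$. The parameter integrals of these products factorize.

Take a term in which $H$ and the numerators supply a monomial $N$ in the $k_e$.
Take the order $r$ in the recoil terms $k_e^2/m_e$, and the order $j$ in the
$\ell$ dependence of the integral over $G/H$. After undoing the rescaling of
$\ell$, this term carries the power $\lambda^{\omega(G/H,N)+r-j}$, up to shifts
linear in $\e$ and $\eta$. Its pole lies inside the contour exactly when
$r=j-\omega$. We therefore define, for a regular soft graph,
\begin{equation}\label{S}
S(g,N)=\prod_{\rm massive}m_e^{-\nu_e}\;
\prod_e\int_0^\infty\frac{d\beta_e\,\beta_e^{\nu_e-1}\chi(\beta_e)}{\Gamma(\nu_e)}
\left[\int[dk]\,N\,e^{-W_1}\right]_{r=j-\omega}.
\end{equation}
The bracket means that we expand in the recoil terms and in $\ell$, and keep the
indicated orders. These integrals are of type (\ref{f}), with the parts of $U$,
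$F$, $F_+$ of $g$ which have weight $\hU$ in the direction (\ref{rays}) for
$H=\emptyset$. All their variables are cut off, so allowed directions have all
$x_e\le0$, and we may put $\eta=0$. The rule $S$ is local by construction.

The sum of the residues of $M(G,s)$ inside the contour is thus
$\sum_HA(H)*S(G/H)$. Both sides of this equality are analytic near $\eta=0$ for
small $\e\ne0$, so it holds at $\eta=0$. We apply it to each $G/\gamma$ in $M_R$.
The hard subgraphs of $G/\gamma$ are the $H/\gamma$ with $H\supset\gamma$ hard in
$G$. Summing over $\gamma$ at fixed $H$, we obtain
\begin{equation}\label{ES}
E(G)=\sum_{H\ {\rm hard}}(R_{UV}H)*S(G/H).
\end{equation}

{\bf The last step is to replace $S$ by pure poles.} For two local rules define
\begin{equation}
(\phi\star\psi)(g,N)=\sum_{h\ {\rm hard\ in}\ g}\phi(h,N_h)*\psi(g/h).
\end{equation}
Here $N_h$ is the factor of $N$ which belongs to $h$, and the other factors serve
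as numerators of $g/h$. This rule is again local. Indeed, let a term of order
$j_1$ in $\phi(h,N_h)$ supply $n$ factors $k_e$ and $j_1-n$ factors $\ell$, and
let $\psi$ supply $j_2$ further factors $\ell$. The degree in the $1/m_e$ is
$(j_1-\omega_h)+(j_2-\omega_{g/h}-n)$. This equals $j-\omega_g$, since
$j=j_1-n+j_2$ and (\ref{omega}) is additive. The operation $K$ also preserves
locality. It commutes with multiplication by a component of $\ell$ with an open
index, and so it respects momentum conservation.

We can therefore factorize $S$ in the manner of Connes and Kreimer~\cite{CK}. By
induction on the number of lines, put
\begin{equation}\label{birk}
\begin{gathered}
Y(g,N)=S(g,N)-\sum_{h\ne\emptyset,g}\Delta(h,N_h)*S_+(g/h),\\
\Delta=KY,\qquad S_+=Y-KY,
\end{gathered}
\end{equation}
with the sum over hard $h$. Both rules are local, $\Delta$ consists of pure
poles, $S_+$ is finite, and $S=\Delta\star S_+$. Insert this into (\ref{ES}) and
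reorder the double sum with (\ref{trans}). With $R^\ast$ defined by
(\ref{Rstar}) we find
\begin{equation}
E(G)=R^\ast G+\sum_{H'\ne G\ {\rm hard}}(R^\ast H')*S_+(G/H').
\end{equation}
Each $H'$ in the sum is regular and has fewer lines than $G$, so by induction
$R^\ast H'$ is finite. Contracting finite tensors produces only polynomials in
$D$, so the sum is finite. By (\ref{E}) so is $R^\ast G$. This completes the
proof.

Let us collect the consequences and the limits of this result.

\noindent(i) The IRD due to nullified momenta and the soft IRD of massive
particles are removed by one operation, also when they are nested in each other
or in UVD. No Ward identity and no sum over graphs was used. The theorem thus
applies to single integrals, and to theories with derivative couplings or with
self-interacting massless fields.

\noindent(ii) The counter terms can be computed in two ways: from on-shell
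integrals by (\ref{rec}), or from the eikonal integrals (\ref{S}) by
(\ref{birk}). The latter are cut off at long distances and have only UVD. The
agreement of the two computations is the correspondence between IRD and the UVD
of Wilson lines~\cite{KR}, here obtained for each graph and to all orders in the
recoil. It also shows that $\Delta$ does not depend on $\chi$.

\noindent(iii) Written out, (\ref{Rstar}) is the sum of
$Z(\gamma)*A(H/\gamma)*\Delta(G/H)$ over $\gamma\subset H$. Summing over $H$ at
fixed $\gamma$ displays it as $R_{IR}R_{UV}$, the order required in~\cite{LvN}.
The two sums can be interchanged because no pole part is taken after the tensors
in $\Delta$ have been contracted with $H$. The difficulties with the order
described in~\cite{LvN,HR} therefore do not arise.

\noindent(iv) In the open region which we constructed for scattering, and for
form factors with $Q^2>0$, the list of hard subgraphs is constant and the sector
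integrals are analytic in the invariants. By (\ref{rec}) so is $\Delta$. The
poles then cancel along any path on which the on-shell integrals can be
continued. For form factors the sector integrals stay analytic when $Q^2$ and a
common factor of the squared masses move in the right half plane, since
${\rm Re}\,F\ge cF_+$ there. By homogeneity the result holds in the whole $Q^2$
plane cut along the negative axis, whose edge contains the physical timelike
region. For general scattering our region depends on the graph, and we have not
studied the paths which lead from it to the physical region.

\noindent(v) Nonzero lightlike momenta which flow through a cut of massless lines
violate (R1). They bring collinear scalings in addition to (\ref{rays}), and the
theorem says nothing about them.

\begin{thebibliography}{99}
\bibitem{CT} K.G. Chetyrkin and F.V. Tkachov, Phys. Lett. B114 (1982) 340;
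K.G. Chetyrkin and V.A. Smirnov, Phys. Lett. B144 (1984) 419.
\bibitem{LvN} S. Larin and P. van Nieuwenhuizen, {\it The infrared $R^\ast$
operation}, hep-th/0212315.
\bibitem{Chet} K.G. Chetyrkin, preprint MPI-Ph/PTh 13/91, arXiv:1701.08627.
\bibitem{HR} F. Herzog and B. Ruijl, JHEP 05 (2017) 037, arXiv:1703.03776.
\bibitem{BBH} R. Beekveldt, M. Borinsky and F. Herzog, JHEP 07 (2020) 061,
arXiv:2003.04301.
\bibitem{YFS} D.R. Yennie, S.C. Frautschi and H. Suura, Ann. Phys. 13 (1961) 379.
\bibitem{KR} G.P. Korchemsky and A.V. Radyushkin, Phys. Lett. B279 (1992) 359,
hep-ph/9203222; T. Becher and M. Neubert, Phys. Rev. D79 (2009) 125004.
\bibitem{HQET} B. Grinstein, Nucl. Phys. B339 (1990) 253; W. Kilian and
T. Mannel, hep-ph/9307307.
\bibitem{g2} T. Aoyama, M. Hayakawa, T. Kinoshita and M. Nio, arXiv:0709.1568;
S. Volkov, arXiv:1507.06435.
\bibitem{Ma} Y. Ma, arXiv:1910.11304.
\bibitem{trop} N. Arkani-Hamed, A. Hillman and S. Mizera, arXiv:2202.12296;
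G. Salvatori, arXiv:2406.14606.
\bibitem{FGH} C. Figueiredo, G. Gambuti and H.S. Hannesdottir, {\it Soft
factorisation and exponentiation from Schwinger-space geometry},
arXiv:2506.15603.
\bibitem{UV} E.R. Speer, J. Math. Phys. 15 (1974) 1; J.C. Collins, Nucl. Phys.
B80 (1974) 341; P. Breitenlohner and D. Maison, Commun. Math. Phys. 52 (1977) 11.
\bibitem{sector} T. Kaneko and T. Ueda, arXiv:0908.2897; L. Nilsson and
M. Passare, arXiv:1010.5060.
\bibitem{regions} A. Pak and A. Smirnov, arXiv:1011.4863; T.Yu. Semenova,
A.V. Smirnov and V.A. Smirnov, arXiv:1809.04325.
\bibitem{Ma2} Y. Ma, arXiv:2312.14012; see also arXiv:2601.22144.
\bibitem{Hepp} K. Hepp, Commun. Math. Phys. 2 (1966) 301.
\bibitem{CK} A. Connes and D. Kreimer, Commun. Math. Phys. 210 (2000) 249.
\end{thebibliography}

\end{document}
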